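# Universality of parking functions beyond the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadeau proved that every local parking procedure on ℤ has exactly $(r+1)^{r-1}$ parking functions of length $r$. We determine all vertex-transitive graphs, and all transitive symmetry groups, for which the number of parking functions is independent of the local rule. The infinite graphs with this property are exactly the regular trees of cliques. For these we give a closed formula, which also allows cars to be grouped into families with a common preference. As an application, we locate the phase transition for parking with i.i.d. arrivals on an undirected regular tree. It is the same for every symmetric local rule and depends only on the first two moments of the arrivals.

## 1. Introduction

### 1.1 Previous results

Konheim and Weiss [KW] counted the $(r+1)^{r-1}$ classical parking functions. They also observed that the count is unchanged if displaced cars toss a coin to choose their direction.

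Nadeau [N, Theorem 1.1] proved that the count is the same for every *local bilateral* procedure on ℤ. In such a procedure, a displaced car parks at one of the two ends of the occupied block it meets, by a shift-invariant rule that sees only the history of that block. He extended this to random rules and to certain other rules compatible with cyclic rotation.

Varin [V] proved related invariance results on the cycle. Marckert and Varin [MV] proved that, on the discrete or continuous circle, the law of the occupied set is the same for all local rotation-invariant ways of dispersing arbitrary masses.

These are the strongest universality results I know of, and all are one-dimensional. Nadeau's proof is Pollak's rotation argument, which needs a cycle. Parking on trees has been solved exactly for one particular rule, driving towards a root [LaP, CH, ACCH]. The drop-push model of Majumdar and Dean [MD], a closely related percolation process, was solved in dimension one.

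### 1.2 Local rules on a graph

Let $\Gamma$ be a connected, locally finite simple graph with vertex set $V$. Let $G\le\operatorname{Aut}\Gamma$ be transitive on $V$, and fix $o\in V$. For $S\subset V$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$, and put $\overline S=S\cup\partial S$. The *clusters* of $S$ are its connected components.

A *history* is a family $h=(a_j,s_j)_{j\in J}$ indexed by a finite set $J$ of positive integers, called cars. Car $j$ prefers $a_j$ and parks at $s_j$. Writing $S_j=\{s_i:i<j\}$, we require:

* if $a_j\notin S_j$, then $s_j=a_j$;
* if $a_j$ lies in a cluster $C$ of $S_j$, then $s_j\in\partial C$. In this case car $j$ is *displaced*.

The *support* of $h$ is $S(h)=\{s_j:j\in J\}$. We call $h$ *connected* if $S(h)$ is nonempty and connected.

A *local rule* assigns a probability distribution $R_j(\cdot\mid h,a)$ on $\partial S(h)$ to each connected history $h$ with $S(h)\neq V$, each later car $j$ and each $a\in S(h)$. The assignment must be $G$-equivariant. The rule is *label-free* if it is unchanged by increasing relabellings of the cars. Examples are running a random walk until a vacant spot is found, choosing a uniform nearest vacant spot, and choosing a uniform point of the boundary.

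The weight of a history is
$$\operatorname{wt}(h)=\prod_{j\text{ displaced}}R_j(s_j\mid h_j,a_j),$$
where $h_j$ is the history of the earlier cars parked in the cluster of $S_j$ containing $a_j$.

Let $N_r$ be the total weight of the connected histories on $\{1,\dots,r\}$ with $a_1=o$. More generally, let $\pi$ be a partition of a nonempty finite set of cars into *families*. A *$\pi$-history* is a history of these cars in which cars of the same family have the same preference. Let $N(\pi)$ be the total weight of the connected $\pi$-histories whose first car prefers $o$. Thus $N_r$ is the case of $r$ one-car families.

For $\Gamma=\mathbb Z$ with $G$ the translations, Nadeau's local procedures are label-free local rules. Translating each parking function so that its first letter is $0$ shows that $N_r$ is his number of parking functions.

### 1.3 New results

For $d,m\ge2$, let $X(d,m)$ be the graph in which every vertex lies in $d$ maximal cliques, each of size $m$, and the vertex–clique incidence graph is a tree. From now on, a *clique* of $X(d,m)$ means a maximal one. The graph $X(d,2)$ is the $d$-regular tree, and $X(2,2)=\mathbb Z$. Put
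$$c=(d-1)(m-1)-1,\qquad\text{so that}\qquad c+d=m(d-1),\quad c+m=d(m-1).$$

Call $G\le \operatorname{Aut}X(d,m)$ *admissible* if it is transitive on vertices, transitive on cliques, and unimodular. Unimodular means that $|G_xy|=|G_yx|$ for all vertices $x,y$, where $G_x$ is the stabiliser of $x$. The full automorphism group is admissible, and so is the translation group of ℤ.

**Theorem 1 (universal formula).** *Let $G$ be admissible on $X(d,m)$. Let $\pi$ have families of sizes $y_1,\dots,y_n$, and put $r=\sum y_i$ and $\lambda=((d-1)r+1)/d$. For every local rule,*
$$N(\pi)=\frac1{\lambda(cr+m)}\sum_{j=0}^n e_j(y_1,\dots,y_n)\,(m\lambda)^{n-j}(c\lambda)^{(j)}.$$
*Here $e_j$ is the elementary symmetric polynomial and $x^{(j)}=x(x+1)\cdots(x+j-1)$. In particular,*
$$N_r=\frac1{\lambda(cr+m)}\sum_{j=0}^r\binom rj(m\lambda)^{r-j}(c\lambda)^{(j)}.$$

Three cases illustrate the formula.

* On ℤ we have $c=0$ and $m\lambda=r+1$, so $N_r=(r+1)^{r-1}$. This is Nadeau's theorem, including its random and index-dependent versions. Families of consecutive cars play the role of the integer masses of [MV].
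* On the 3-regular tree, $N_r=1,4,34,460,\dots$
* The free group $F_{d-1}$ is the fundamental group of two vertices joined by $d$ edges. It therefore acts simply transitively on both the vertices and the cliques of $X(d,d)$, and is admissible. Deterministic rules exist here, and for them $N_r$ counts words, as it does for $F_1=\mathbb Z$. For $F_2$ the counts are $1,7,109,2757,\dots$

The next theorem shows that Theorem 1 covers every infinite case. Call $(\Gamma,G)$ *universal* if, for each $r\le|V|$, the number $N_r$ is the same for all local rules.

**Theorem 2 (classification).** *The pair $(\Gamma,G)$ is universal if and only if one of the following holds:*

1. *$\Gamma$ is a finite complete multipartite graph (possibly complete);*
2. *$\Gamma$ is a cycle and $G$ contains all rotations;*
3. *$\Gamma=X(d,m)$ and $G$ is admissible.*

*In every other case, two label-free rules already give different counts.*

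The graphs $X(d,m)$ are exactly the infinite, connected, locally finite distance-transitive graphs [M]. So an infinite $\Gamma$ is universal for some $G$ if and only if it is distance-transitive.

For the last theorem, assume $X(d,m)\ne\mathbb Z$, that is, $c\ge1$. Fix a label-free local rule for the full automorphism group. Each vertex is preferred by an independent number of cars distributed as $\xi$, and the cars arrive at independent uniform times in $[0,1]$. Put
$$g(z)=\mathbb E z^\xi,\qquad \rho=\mathbb E\xi<\infty,\qquad \gamma=\mathbb E\,\xi(\xi-1)\in[0,\infty].$$

A rule is defined only on finite clusters, so we use a cut-off $M$: a car leaves if its preferred spot lies in a cluster of size at least $M$. Let $C_M$ be the final cluster of $o$, which is empty if $o$ stays vacant.

**Theorem 3 (universal phase transition).** *Consider the condition*
$$\rho<1\qquad\text{and}\qquad (c+1)\rho+\frac{c(d-1)}{d}\,\frac{\gamma}{1-\rho}\le1.\tag{$*$}$$

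*(a) If $(*)$ holds, then as $M\to\infty$ the mean number of cars per vertex that leave tends to $0$. Moreover $|C_M|$ converges in total variation to the probability law given by $Q_0=1-\rho$ and*
$$Q_r=\frac{r(1-\rho)^{c\lambda+1}}{\lambda(cr+m)}\,[z^r]\;g(z)^{m\lambda}\Big(1-\frac{zg'(z)}{g(z)}\Big)^{-c\lambda}\qquad(r\ge1),$$
*where $\lambda=((d-1)r+1)/d$.*

*(b) If $(*)$ fails, no subsequence of $(|C_M|)_{M\ge1}$ is tight.*

For Poisson arrivals on the 3-regular tree, the critical density is $(9-\sqrt{33})/8\approx0.407$, whatever the rule. As a check, when $\xi\le1$ no car is displaced, and $(*)$ gives the site percolation threshold $1/(d-1)$ of the $d$-regular tree.

The proofs replace rotation by the mass-transport principle. Decomposing according to the last car is a classical idea (see [KW, LaP]). The use of a fixed-point equation for fully parked clusters in Section 5 follows [ACCH]. Condition $(*)$ is analogous to the two-moment criterion of [CH] for one-way parking on critical random trees.

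## 2. Two tools

**Lemma 4 (factorisation).** *Let $h$ be a history and $C$ a cluster of $S(h)$. The cars parked in $C$ are exactly those whose preference lies in $C$. They form a connected history $h|_C$, and $\operatorname{wt}(h)=\prod_C\operatorname{wt}(h|_C)$.*

*Conversely, a union of connected histories with disjoint sets of cars, and with disjoint, pairwise non-adjacent supports, is a history.*

*Proof.* Once car $j$ has parked, $a_j$ and $s_j$ lie in the same cluster, and clusters only grow. So when a car $j$ with $a_j\in C$ arrives, the state of $a_j$, its cluster, and the history of that cluster are the same in $h$ as in $h|_C$. This proves the first part. The same observation, by induction on $j$, proves the converse. ∎

We use the mass-transport principle in the following form [LyP, §8.2]. There is a function $\nu:V\to(0,\infty)$ with $\nu(x)/\nu(y)=|G_xy|/|G_yx|$. For every $\omega:V^2\to[0,\infty]$ invariant under the diagonal action of $G$,
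$$\sum_x \omega(o,x)=\sum_x \omega(x,o)\,\frac{\nu(x)}{\nu(o)}.\tag{1}$$
The ratios $\nu(x)/\nu(y)$ are $G$-invariant, and $G$ is unimodular exactly when $\nu$ is constant.

Suppose $G$ is unimodular. Let $\mathcal H$ be a $G$-invariant set of nonempty histories, let $a(h)$ be the preference of the first car of $h$, and let $\chi(h,v)\ge0$ be $G$-invariant. Applying (1) to $\omega(x,v)=\sum_{h\in\mathcal H,\,a(h)=x}\operatorname{wt}(h)\chi(h,v)$ gives
$$\sum_{h\in\mathcal H}\operatorname{wt}(h)\,\chi(h,o)=\sum_{h\in\mathcal H,\ a(h)=o}\operatorname{wt}(h)\sum_v\chi(h,v).\tag{2}$$

## 3. Proof of Theorem 1

### 3.1 A recursion that does not involve the rule

Deleting a vertex $v$ from $X(d,m)$ leaves $d$ components, the *branches* at $v$. There is one for each clique through $v$.

Every finite nonempty connected set $S$ satisfies
$$|\partial S|=c|S|+m.\tag{3}$$
Indeed, this holds for a single vertex. Adding a vertex $s\in\partial S$ removes $s$ from the boundary and adds its $(d-1)(m-1)$ neighbours in the branches not containing $S$.

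Let $\sigma$ be a nonempty collection of families with $r(\sigma)$ cars in all. Let $\ell$ be a later car, and let $B\in\sigma$ be a family, with common preference $a_B$. Applying (2) and (3) to the set of all connected $\sigma$-histories gives these values.

| $\chi(h,v)$ | $\sum_h\operatorname{wt}(h)\chi(h,o)$ |
|---|---|
| $\mathbf 1\{v\in S(h)\}$ | $r(\sigma)N(\sigma)$ |
| $\mathbf 1\{v\in\partial S(h)\}$ | $(c\,r(\sigma)+m)N(\sigma)$ |
| $\sum_{a\in S(h)}R_\ell(v\mid h,a)$ | $r(\sigma)N(\sigma)$ |
| $R_\ell(v\mid h,a_B)$ | $N(\sigma)$ |

The total weight of the connected $\sigma$-histories whose support meets a given clique $K$ is finite. By transitivity on cliques, it does not depend on $K$.

Take $K\ni o$ and subtract the first row of the table. We find that the weight of the histories whose support meets $K$ but avoids $o$ is the same for all $d$ cliques through $o$. These $d$ weights add up to the second row. Each therefore equals
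$$\alpha(\sigma):=\frac{c\,r(\sigma)+m}{d}\,N(\sigma).$$
We also set $\alpha(\emptyset)=1$ and $N(\emptyset)=0$.

Now let $\ell$ be the last car of $\pi$. Let $\pi'$ be obtained by deleting $\ell$, and deleting its family if that becomes empty. By (2), $N(\pi)$ is the total weight of the connected $\pi$-histories with $s_\ell=o$.

Remove car $\ell$ from such a history. Every remaining cluster is adjacent to $o$, and each branch at $o$ contains at most one of them. By Lemma 4, each family of $\pi'$ lies in a single cluster, the histories in different branches can be chosen independently, and their weights multiply.

In the next two formulas, $(\sigma_1,\dots,\sigma_d)$ ranges over the ways to distribute the families of $\pi'$ into $d$ ordered, possibly empty collections.

Suppose $\{\ell\}$ is a family of $\pi$. Then either $a_\ell=o$, or $\ell$ is displaced to $o$ from one of the clusters. In the second case, let $\sigma_1$ be the collection of families in that cluster. The third row of the table sums over all positions of this cluster, and each of the other $d-1$ branches contributes a factor $\alpha$. Hence
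$$N(\pi)=\sum\big(\alpha(\sigma_1)+r(\sigma_1)N(\sigma_1)\big)\,\alpha(\sigma_2)\cdots\alpha(\sigma_d).\tag{4}$$

Otherwise the family of $\ell$ is $B\cup\{\ell\}$ with $B\in\pi'$. Then $\ell$ is displaced from the cluster containing $a_B$, and the fourth row gives
$$N(\pi)=\sum_{\sigma_1\ni B}N(\sigma_1)\,\alpha(\sigma_2)\cdots\alpha(\sigma_d).\tag{5}$$

Equations (4) and (5) determine $N$ by induction on the number of cars, and they do not involve the rule. It remains to exhibit their solution.

### 3.2 Solving the recursion

We work with formal power series in $x_1,x_2,\dots$, where $x_j$ has degree $j$. Put $D_j=\partial/\partial x_j$ and $\theta=\sum_j jx_jD_j$, so that $\theta$ multiplies terms of degree $r$ by $r$. Define
$$L(z)=\sum_{j\ge1}x_jz^j,\qquad u(z)=zL'(z),\qquad \psi(z)=e^{mL(z)/d}\,(1-u(z))^{-c/d}.$$
The equation $A=\psi(A^{d-1})$ determines, degree by degree, a unique series $A$ with constant term $1$. Set
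$$Z=A^{d-1},\qquad U=u(Z),\qquad F=\frac1m\Big(d(A-1)-\frac{cAU}{1-U}\Big).$$

We have $D_j(L(Z))=Z^j+(d-1)U\,D_jA/A$. Differentiating $A=\psi(Z)$ logarithmically and using $m(d-1)=c+d$, we get
$$\frac{cA\,D_jU}{1-U}=\big(d-(c+d)U\big)D_jA-mAZ^j.$$
Therefore
$$D_jF=\frac1{m(1-U)}\Big(\big(d-(c+d)U\big)D_jA-\frac{cA\,D_jU}{1-U}\Big)=\frac{AZ^j}{1-U}.$$
Multiply by $jx_j$, sum over $j$, and compare with the definition of $F$. This gives
$$\theta F=\frac{AU}{1-U},\qquad A=1+\frac{(c\theta+m)F}{d}.\tag{6}$$
Since $A+\theta F=A/(1-U)$, we also obtain
$$D_1F=(A+\theta F)A^{d-1},\qquad D_{j+1}F=(D_jF)\,A^{d-1}.\tag{7}$$

Write $D_\sigma=\prod_{B\in\sigma}D_{|B|}$ and $\tilde N(\sigma)=(D_\sigma F)(0)$. Then $(D_\sigma\theta F)(0)=r(\sigma)\tilde N(\sigma)$. By (6), $(D_\sigma A)(0)$ is obtained from $\tilde N$ exactly as $\alpha(\sigma)$ is obtained from $N$.

Apply to (7) the derivatives belonging to the families of $\pi$ that do not contain $\ell$, and evaluate at $0$. By the Leibniz rule, $\tilde N$ satisfies (4) and (5). Hence
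$$N(\pi)=(D_\pi F)(0).\tag{8}$$

Now replace each $x_j$ by $t^jx_j$, write $A(t)$ for the resulting series, and put $z(t)=tA(t)^{d-1}$. Then $A(t)=\psi(z(t))$ and $z(t)=t\,\psi(z(t))^{d-1}$. For $r\ge1$, Lagrange inversion gives
$$[t^r]A(t)=\frac1r[z^{r-1}]\,\psi'\psi^{(d-1)r}=\frac{[z^r]\,\psi^{d\lambda}}{d\lambda}.$$
By (6), the part of $F$ of degree $r$ is
$$F_r=\frac1{\lambda(cr+m)}\,[z^r]\;e^{m\lambda L(z)}(1-u(z))^{-c\lambda}.\tag{9}$$

Finally apply $D_{y_1}\cdots D_{y_n}$ at $x=0$. If the derivatives indexed by $I\subset\{1,\dots,n\}$ fall on the second factor, the contribution to the coefficient of $z^r$ is
$$(m\lambda)^{n-|I|}(c\lambda)^{(|I|)}\prod_{i\in I}y_i.$$
Summing over $I$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The listed pairs are universal

Case 3 is Theorem 1.

In case 1, every set containing an edge is connected, and every displacement creates an edge. So the support is disconnected exactly when $r\ge2$ and the preferences are distinct vertices of one part. This condition does not involve the rule.

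In case 2, let $n$ be the length of the cycle. If $r\ge n-1$, every support is connected, so $N_r=n^{r-1}$. If $r\le n-2$, connected histories with $a_1=o$ lift bijectively to connected histories on ℤ with $a_1=0$. The rule lifts to a translation-invariant rule on clusters of size at most $n-2$, and we extend it by the uniform choice on larger clusters. Theorem 1 then gives $N_r=(r+1)^{r-1}$.

### 4.2 No other pair is universal

Assume that all label-free rules give the same numbers $N_r$. Let $\delta$ be the degree of $\Gamma$. For a finite nonempty connected set $S$ and $s\in\partial S$, put
$$E(S,s)=\partial\{s\}\setminus\overline S,\qquad\text{so that}\qquad|\overline{S\cup\{s\}}|=|\overline S|+|E(S,s)|.$$

**Step 1. For each such $S$ and each $a\in S$, the quantity**
$$\Phi(S,a,s)=(|S|+1)\,|E(S,s)|+\sum_{x\in E(S,s)}\frac{\nu(x)}{\nu(a)}$$
**is independent of $s\in\partial S$.**

Let $k=|S|$. We may assume $k+2\le|V|$, since otherwise $|\partial S|\le1$. Consider label-free rules $R$ that are uniform on the boundary of every cluster of size other than $k$.

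Call a displacement from a cluster of size $k$ a *$k$-move*. Two $k$-moves require at least $2k+2$ cars, so a history of $k+2$ cars has at most one. Histories with no $k$-move contribute a constant to $N_{k+2}$.

Consider a $k$-move to $s$ from a cluster with history $h$ and support $S$. There are two ways to extend it to a connected history of $k+2$ cars.

* The extra car arrives last. It must prefer a vertex of $\overline{S\cup\{s\}}$, and each such preference contributes total weight $1$.
* The extra car arrives before the $k$-move, in one of $k+1$ positions in the order. It must then park alone, at a vertex $x\in E(S,s)$.

When the extra car is the very first, we use (1) to move the root $o$ to the first preference of $h$. This introduces the factor $\nu(x)/\nu(o)$. Altogether,
$$N_{k+2}=\text{const}+\sum_h\operatorname{wt}(h)\sum_{b\in S(h)}\ \sum_{s\in\partial S(h)}R(s\mid h,b)\Big(|\overline{S(h)}|+\Phi(S(h),o,s)\Big).$$
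Here $h$ runs over the connected histories on $\{1,\dots,k\}$ with $a(h)=o$. Their weights are positive and do not depend on $R$.

The function $\Phi$ is $G$-invariant. So we may take $R(\cdot\mid h,b)$ uniform on the maximisers of $\Phi(S(h),a(h),\cdot)$, or uniform on its minimisers. These two rules give the same $N_{k+2}$ only if the maximum equals the minimum for every $h$. Every pair $(S,a)$ arises as $(S(h),a(h))$ for some history, so the claim follows by transitivity.

**Step 2. $G$ is unimodular.**

Suppose not. By transitivity, every vertex then has a neighbour with larger $\nu$ and a neighbour with smaller $\nu$. In particular $\Gamma$ is infinite. Let $\Lambda$ be the largest ratio of $\nu$ across an edge, and choose a finite connected set $S$ with $\max_S\nu>\Lambda^2\min_S\nu$.

Apply Step 1 with two vertices $a\in S$ having different values of $\nu$. It follows that both $|E(S,s)|$ and $\sum_{x\in E(S,s)}\nu(x)$ are independent of $s$. Since $\Gamma$ is infinite, $E(S,s)$ is nonempty for some $s$, and hence for all $s$.

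So the mean of $\nu$ on $E(S,s)$ is independent of $s$. This mean is within a factor $\Lambda$ of $\nu(s)$. Therefore $\nu(s)\le\Lambda^2\nu(s')$ for all $s,s'\in\partial S$. But $\partial S$ contains a vertex with $\nu>\max_S\nu$ and a vertex with $\nu<\min_S\nu$, a contradiction.

**Step 3. There is a function $f$ with $|\overline S|=f(|S|)$ for all finite nonempty connected $S$.**

By Steps 1 and 2, $|\overline{S\cup\{s\}}|$ is independent of $s\in\partial S$. Let $T,T'$ be connected sets of the same size. By transitivity, we may assume that they contain a common nonempty connected set $Y$.

If $Y\ne T'$, choose $x\in T'\setminus Y$ adjacent to $Y$. If $x\notin T$, modify $T$ as follows. List the vertices of $T\setminus Y$ so that each is adjacent to $Y$ or to an earlier one, and let $y$ be the last. Then $T\setminus\{y\}$ is connected and has both $x$ and $y$ in its boundary. So replacing $y$ by $x$ does not change $|\overline T|$.

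We can now enlarge $Y$ to $Y\cup\{x\}$. Repeating this transforms $T$ into $T'$, which proves the claim.

Write $\kappa_k=f(k+1)-f(k)$. Then $|E(S,s)|=\kappa_{|S|}$ for all $S$ and $s$.

**Step 4. If $\Gamma$ is infinite, then $\Gamma=X(d,m)$ for some $d,m\ge2$.**

For $k\ge2$, take a geodesic $v_0,\dots,v_{k+1}$. Then
$$E(\{v_0,\dots,v_{k-1}\},v_k)=E(\{v_{k-2},v_{k-1}\},v_k)\ni v_{k+1}.$$
Hence $\kappa_k=\kappa_2\ge1$ for all $k\ge2$.

Let $s$ be a vertex and $C$ a component of $\Gamma-s$. Since $\delta\ge2$, we have $|C|\ge2$. Choose a finite connected set $S\subset C$ with $|S|\ge2$ that contains $\partial\{s\}\cap C$. Then $E(S,s)=\partial\{s\}\setminus C$, so
$$|\partial\{s\}\setminus C|=\kappa_2\ge1.$$
In particular, every vertex is a cut vertex.

Let $x\in\partial\{s\}\cap C$. Choose a neighbour $y$ of $x$ in a component of $\Gamma-x$ not containing $s$. Then
$$E(\{x,y\},s)=\partial\{s\}\setminus\overline{\{x\}}\ \supset\ \partial\{s\}\setminus C.$$
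Both sides have $\kappa_2$ elements, so they are equal. Thus $x$ is adjacent to every other vertex of $\partial\{s\}\cap C$.

It follows that the maximal cliques through $s$ are the sets $\{s\}\cup(\partial\{s\}\cap C)$, one for each component $C$ of $\Gamma-s$. Each has $m=\delta-\kappa_2+1$ vertices, and there are $d=\delta/(m-1)\ge2$ of them. A cycle through $s$ in the vertex–clique incidence graph would connect two different components of $\Gamma-s$. So the incidence graph is a tree.

**Step 5. If $\Gamma$ is finite and not complete multipartite, it is a cycle of length at least 5.**

Let $n=|V|$. Since $\Gamma$ is not complete multipartite, there is an edge and a third vertex adjacent to neither of its ends. So $f(2)<n$. Let $k\ge2$ be maximal with $f(k)<n$. For $i\le k$, a connected set of size $i$ has a vertex at distance $2$ from it, so $\kappa_i\ge1$.

Take a connected set $S$ of size $k$, and put $Y=V\setminus\overline S$. Since $f(k+1)=n$, every $s\in\partial S$ is adjacent to all of $Y$. If $Y$ contained distinct vertices $x,y$, then $E(\{x,s\},y)$ would be empty, contradicting $\kappa_2\ge1$.

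So $Y$ is a single vertex, whose set of neighbours is $\partial S$. This gives $n=k+\delta+1$. On the other hand,
$$n=f(k+1)=\delta+1+\kappa_1+\dots+\kappa_k.$$
Hence $\kappa_1=\kappa_2=1$.

Adjacent vertices $x,y$ therefore have $\delta-2$ common neighbours. Suppose $w$ is one of them, and take $y'\in E(\{x,w\},y)$. Then $x,w\in E(\{y'\},y)$, contradicting $\kappa_1=1$. So $\delta=2$ and $\Gamma$ is a cycle. Cycles of length 3 and 4 are complete multipartite.

**Step 6. In the situations of Steps 4 and 5, $G$ is transitive on cliques.**

For a cycle, the cliques are the edges and we put $d=m=2$. Suppose there are at least two orbits of cliques. Every orbit contains a clique through $o$. So there is a nonzero $G$-invariant real function $\varphi$ on cliques with $\sum_{K\ni v}\varphi(K)=0$ for every vertex $v$.

Write $K_{as}$ for the clique containing an edge $as$. For small $\varepsilon$, let a car displaced from a one-vertex cluster $\{a\}$ go to the neighbour $s$ with probability
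$$R(a,s)=1/\delta+\varepsilon\varphi(K_{as}).$$
Use the uniform choice on larger clusters.

Then $N_4$ is a polynomial in $\varepsilon$, and its $\varepsilon^2$ term comes from histories with two 1-moves. Call these $a\to s$ and $b\to s'$, in order of time. Necessarily $b\notin\overline{\{a,s\}}$, and the final support is connected exactly when $s'\in\partial\{a,s\}$. The car parked at $b$ can be any of the first three cars.

By unimodularity we may put the root at $a$. These histories then have total weight
$$3\sum_{s\sim o}R(o,s)\sum_{s'\in\partial\{o,s\}}\ \sum_{b\in E(\{o,s\},s')}R(b,s').$$
Let $K(s')$ be the clique through $s'$ that meets $\{o,s\}$. The vertices $b$ are the neighbours of $s'$ in its other cliques, so
$$\sum_b\varphi(K_{bs'})=-(m-1)\varphi(K(s')).$$
Also,
$$\sum_{s'}\varphi(K(s'))=(m-2)\varphi(K_{os})-2(m-1)\varphi(K_{os})=-m\varphi(K_{os}).$$
The coefficient of $\varepsilon^2$ in $N_4$ is therefore $3m(m-1)\sum_{s\sim o}\varphi(K_{os})^2>0$. This contradicts our assumption and proves the claim.

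For $X(d,m)$, Steps 2 and 6 say that $G$ is admissible. On an $n$-cycle, a vertex-transitive group that misses a rotation has order $n$ and contains a reflection fixing an edge. It is then not transitive on edges, so Step 6 excludes it. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Put $g_0=g(0)$. If $g_0=0$, then every vertex is occupied and $(*)$ fails, so the theorem holds. Assume $g_0>0$.

### 5.1 The process with cut-off

Give each car an independent uniform variable with which to sample from the rule. The fate of a car is determined by this variable and by the fates of the earlier cars whose preferences are within distance $2M$ of its own.

Let $b$ be the size of a ball of radius $2M$. Consider chains of $n$ cars, starting at a given vertex, with decreasing arrival times, distinct preferences, and consecutive preferences within distance $2M$. The expected number of such chains is at most $(b\rho)^n/n!$, which tends to $0$. Any chain of dependencies can be shortened to one with distinct preferences and the same final preference.

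So, almost surely, each car depends on only finitely many others. The dynamics therefore has a unique solution, and the same holds for every subset of the cars. The law of the full process is invariant under automorphisms.

By (1), the probability that $o$ is occupied equals the expected number of cars that prefer $o$ and do not leave. Hence
$$\mathbb P(o\text{ vacant})=1-\rho+\mathbb E\,\#\{\text{cars that prefer }o\text{ and leave}\}\ \ge\ 1-\rho.\tag{10}$$

A finite set $Y$ stays vacant if and only if both of the following hold:

* no car prefers a vertex of $Y$;
* for each component of $X(d,m)-Y$, the cars preferring that component, run alone, leave $Y$ vacant.

In that case the full process is the union of these independent processes. Both directions follow from uniqueness, because no cluster can cross a vacant set.

Let $q=q_M$ be the probability that the cars of one branch at $v$, run alone, leave $v$ vacant. Put $p=p_M=g_0q^{d-1}$. For a finite nonempty connected set $S$, let $g_0^{|S|}w(S)$ be the probability that the cars preferring $S$, run alone without cut-off, occupy exactly $S$. If $|S|<M$, the cut-off does not affect this event.

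Take for $Y$ the set $\{o\}$, then a clique $K$, then $\partial S$. Using (3), we obtain
$$\mathbb P(o\text{ vacant})=g_0q^d=pq,\qquad \mathbb P(K\text{ vacant})=p^m,\tag{11}$$
$$\mathbb P(S\text{ is a cluster})=w(S)\,g_0^{|S|}\,p^{c|S|+m}\qquad(1\le|S|<M).\tag{12}$$

### 5.2 The cluster series

Put $W_r=\frac1r\sum w(S)$, where the sum is over connected sets $S\ni o$ of size $r$. From now on, give the variables $x_j$ the real values defined by $L(z)=\log(g(z)/g_0)$. Then $u(z)=zg'(z)/g(z)$.

**Lemma 5.** *With these values, $W_r=F_r$.*

*Proof.* Consider a word of length $r$ over $S$ in which each $v$ occurs $\eta_v$ times. The cars preferring $S$, read in order of arrival, spell this word with probability $\frac1{r!}\prod_{v\in S}\eta_v!\,\mathbb P(\xi=\eta_v)$.

By the exponential formula,
$$\frac{k!\,\mathbb P(\xi=k)}{g_0}=\sum_{\tau}\prod_{B\in\tau}|B|!\,x_{|B|},$$
where $\tau$ runs over the partitions of a set of size $k$. Choosing such a partition at each $v$ amounts to choosing a partition $\pi$ of $\{1,\dots,r\}$ on whose families the word is constant.

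Now sum over all connected histories whose support contains $o$. The first row of the table in §3.1 gives
$$rW_r=\frac1{r!}\sum_\pi rN(\pi)\prod_{B\in\pi}|B|!\,x_{|B|}.$$
There are $r!/\prod y_i!$ ordered partitions with sizes $(y_1,\dots,y_n)$. So, by (8),
$$W_r=\sum_n\frac1{n!}\sum_{y_1+\dots+y_n=r}(D_{y_1}\cdots D_{y_n}F)(0)\,x_{y_1}\cdots x_{y_n}=F_r.\qquad∎$$

The three series
$$A(t)=1+\sum_{r\ge1}\frac{cr+m}{d}W_rt^r,\qquad H(t)=\sum_{r\ge1}rW_rt^r,\qquad z(t)=tA(t)^{d-1}$$
thus have nonnegative coefficients. Equation (6) and the relation $A=\psi(z)$ can be written as
$$g(z)H=zg'(z)(A+H),\qquad g_0^mA^{c+d}=g(z)^m(A+H)^c.\tag{13}$$
All series in (13) have nonnegative coefficients, so these identities hold in $[0,\infty]$ for every $t\ge0$. Since $c\ge1$, we also have $H\le dA/c$.

**Lemma 6.** *There exists $t_*>0$ with $z(t_*)=1$ if and only if $(*)$ holds. In that case*
$$t_*=\big(g_0^m(1-\rho)^c\big)^{(d-1)/d},\qquad A(t_*)=\big(g_0^m(1-\rho)^c\big)^{-1/d},\qquad H(t_*)=\frac{\rho A(t_*)}{1-\rho}.$$

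*Proof.* For $0<x\le1$, put $\gamma(x)=x^2g''(x)/g(x)$. Then $u(x)$ and $\gamma(x)$ are the mean and the second factorial moment of the tilted law $\mathbb P(\xi=k)x^k/g(x)$. They are nondecreasing in $x$ and tend to $\rho$ and $\gamma$ as $x\uparrow1$. Also $xu'(x)=\gamma(x)+u(x)-u(x)^2$ is the variance of this law, which is positive unless $\xi=0$ almost surely.

If $\rho<1$, define $T(x)=x/\psi(x)^{d-1}$ on $[0,1]$. For $0<x<1$,
$$\frac{xT'(x)}{T(x)}=1-\frac{d-1}d\Big(mu(x)+\frac{c\,xu'(x)}{1-u(x)}\Big)=1-(c+1)u(x)-\frac{c(d-1)}d\,\frac{\gamma(x)}{1-u(x)}.\tag{14}$$

Suppose $z(t_*)=1$. Then $A$ and $H$ are finite on $[0,t_*]$, and $z$ maps this interval increasingly onto $[0,1]$. By (13), $u(z(t))=H(t)/(A(t)+H(t))<1$, so $\rho<1$. By (13) again, $T(z(t))=t$. Thus $T$ is increasing and (14) is nonnegative. Letting $x\uparrow1$ gives $(*)$. The three stated values follow from $t_*=T(1)$, $z(t_*)=1$ and (13).

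Conversely, suppose $(*)$ holds. The right side of (14) is strictly decreasing, or identically $1$, and its limit at $1$ is nonnegative. So $T'>0$ on $[0,1)$, and $T$ has a real-analytic inverse on $[0,T(1))$. The Taylor series of this inverse at $0$ is $z(t)$, which has nonnegative coefficients. By Pringsheim's theorem, it converges to $T^{-1}(t)$ throughout $[0,T(1))$. Monotone convergence gives $z(T(1))=1$. ∎

### 5.3 Proof of (a)

Assume $(*)$, and put $p_*=g_0^{1/d}(1-\rho)^{(d-1)/d}$. Lemma 6 and the identity $c+d=m(d-1)$ give
$$g_0p_*^c=t_*,\qquad p_*^mA(t_*)=1-\rho.$$

By Lemma 5 and (9), the numbers $Q_r$ in the theorem satisfy
$$Q_r=rW_r\,g_0^r\,p_*^{cr+m}\qquad(r\ge1),$$
because $g_0^rp_*^{cr+m}=g_0^{m\lambda}(1-\rho)^{c\lambda+1}$. Hence $\sum_{r\ge1}Q_r=p_*^mH(t_*)=\rho$, and $Q$ is a probability law.

By (10) and (11), $g_0q_M^d\ge1-\rho$, which means $p_M\ge p_*$. So (10) and (12) give
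$$\mathbb P(|C_M|=r)\ge Q_r\qquad(0\le r<M).$$
The total variation distance between the law of $|C_M|$ and $Q$ is therefore at most $\sum_{r\ge M}Q_r$. This tends to $0$, uniformly in the rule.

In particular $\mathbb P(o\text{ vacant})\to1-\rho$. By (10), the mean number of cars per vertex that leave tends to $0$.

### 5.4 Proof of (b)

Suppose $|C_M|$ is tight along a subsequence. Pass to a further subsequence along which $q_M\to q$ and $p_M\to p=g_0q^{d-1}$. We have $p>0$, since otherwise (11) and (12) would give $\mathbb P(|C_M|=r)\to0$ for every $r\ge0$.

Fix a clique $K\ni o$. If $o$ is vacant, then either $K$ is vacant or $K$ meets exactly one cluster. By (1), (3) and symmetry, the sum of $w(S)$ over connected sets $S$ of size $r$ that meet $K$ and avoid $o$ is $(cr+m)W_r/d$. So for $k<M$, (11) and (12) give
$$0\le p_Mq_M-p_M^m\Big(1+\sum_{r=1}^k\frac{cr+m}{d}\,W_r\,(g_0p_M^c)^r\Big)\le(m-1)\,\mathbb P(|C_M|>k).$$

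Let $M\to\infty$ along the subsequence, and then let $k\to\infty$. Tightness yields $pq=p^mA(t)$, where $t=g_0p^c$. Therefore
$$z(t)=g_0p^c\Big(\frac q{p^{m-1}}\Big)^{d-1}=\frac{p^{c+1}}{p^{(m-1)(d-1)}}=1.$$
By Lemma 6, $(*)$ holds. This proves (b), and with it Theorem 3. ∎

## References

[ACCH] D. Aldous, A. Contat, N. Curien and O. Hénard, *Parking on the infinite binary tree*, arXiv:2205.15932.

[CH] N. Curien and O. Hénard, *The phase transition for parking on Galton–Watson trees*, arXiv:1912.06012.

[KW] A. G. Konheim and B. Weiss, *An occupancy discipline and applications*, SIAM J. Appl. Math. 14 (1966), 1266–1274.

[LaP] M.-L. Lackner and A. Panholzer, *Parking functions for mappings*, J. Combin. Theory Ser. A 142 (2016), 1–28.

[LyP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[M] H. D. Macpherson, *Infinite distance transitive graphs of finite valency*, Combinatorica 2 (1982), 63–69.

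[MD] S. N. Majumdar and D. S. Dean, *Exact solution of a drop-push model for percolation*, arXiv:cond-mat/0205336.

[MV] J.-F. Marckert and Z. Varin, *Dispersion models on a circle: universal properties and asymptotic results*, arXiv:2507.00737.

[N] P. Nadeau, *Bilateral parking procedures*, arXiv:2602.17210.

[V] Z. Varin, *The golf model on ℤ/nℤ and on ℤ*, arXiv:2401.13380.
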